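# Renormalization group study of a multivalley system with inequivalent spin and valley bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-loop renormalization group equations are derived for a disordered two-dimensional electron liquid split into any number of bands, with arbitrary degeneracies, unequal conductances and a general particle-hole interaction. When the bare interaction is independent of spin and valley, the flow of the amplitudes is integrated exactly. In a two-valley system, the standard valley-split flow is shown to be unstable both to band asymmetry and to intervalley exchange. A metallic regime is found where the spin and valley splittings coincide.

## I. Introduction

Below the elastic scattering rate $1/\tau$, the resistance of a two-dimensional electron liquid and its electron-electron (*e-e*) scattering amplitudes acquire logarithmic corrections from diffusion modes [1]. The renormalization group (RG) sums these corrections to all orders in the interaction [2,3]. In a two-valley system, some modes are cut off by the spin splitting $T_z$, the valley splitting $T_v$ and the intervalley scattering rate $T_\perp<T_v$. Scaling equations for the resulting temperature intervals were obtained by Burmistrov and Chtchelkatchev [4] and by Punnoose [5,6]. These works take the split bands to be identical and neglect intervalley exchange. They find metallic behavior when one splitting is present and insulating behavior when both are.

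Two extensions are known; both are reviewed in Ref. [7]. Burmistrov, Gornyi and Tikhonov [8] treated one fourfold degenerate band with an anisotropic interaction that is diagonal in the Pauli basis. König *et al.* [9] treated two nondegenerate bands with different conductances. The general problem, in which any number of inequivalent degenerate bands interact in both singlet and non-singlet channels, is solved here. The result, Eqs. (13), contains the particle-hole equations of Refs. [4–9] as special cases. It has the following consequences.

1. For an interaction independent of spin and valley, each degenerate band has a first integral, which gives an exact criterion for the divergence of its triplet amplitude (Sec. II B).
2. If two split valleys have unequal conductances, the divergence occurs in the less conducting valley only. In identical valleys, an arbitrarily weak intervalley exchange changes its exponents (Sec. II C).
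3. At $T_z=T_v$ the flow is metallic for $\gamma_2\ge1$, although both splittings exceed the temperature (Sec. II D).
4. A Coulomb system with no degenerate band always flows to strong disorder (Sec. II E).

As in Ref. [6], cooperons are omitted and the calculation is first order in the resistance.

*Diffusion modes*: Let $\Delta$ be the splitting matrix in flavor (spin and valley) space, and let Hermitian matrices $v_k$ describe the flavor-dependent impurity scattering. A uniform flavor density $m$ relaxes according to

$$\partial_t m=-i[\Delta,m]-\sum_k[v_k,[v_k,m]].\tag{1}$$

For a stationary $m$, multiply by $m^\dagger$ and take the real part of the trace. This gives $[v_k,m]=0$, and hence $[\Delta,m]=0$. The gapless modes therefore form a matrix algebra $\mathcal A$ that is closed under Hermitian conjugation. Such an algebra is a direct sum of full matrix algebras of sizes $n_a\times n_a$. Each summand will be called a band of degeneracy $n_a$. Neglecting gaps smaller than $T$, the possibilities for two valleys are as follows.

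| Interval | $(n_a)$ |
|---|---|
| $T_z,T_v\lesssim T$ | $(4)$ |
| $T_\perp,T_z\lesssim T\lesssim T_v$, or $T_v\lesssim T\lesssim T_z$ | $(2,2)$ |
| $T_z\lesssim T\lesssim T_\perp$ | $(2)$ |
| $T_\perp,\lvert T_z-T_v\rvert\lesssim T\lesssim T_z,T_v$ | $(1,2,1)$ |
| $T_\perp\lesssim T\lesssim T_z,T_v,\lvert T_z-T_v\rvert$ | $(1,1,1,1)$ |
| $T\lesssim T_\perp,T_z$ | $(1,1)$ |

The pattern $(1,2,1)$ cannot be described by identical bands and does not appear in Ref. [6].

Each band has its own conductance per flavor, $\sigma_a=2\pi^2\nu_aD_a$, and its own frequency factor $z_a$, with bare value $2\pi^2\nu_a$. Here $\nu_a$ is the density of states and $D_a$ the diffusion constant. The dimensionless resistance $\rho=(e^2/\pi h)R_\square$ is given by $1/\rho=\sum_an_a\sigma_a$.

*e-e scattering amplitudes*: Choose a Hermitian basis $t_i$ of $\mathcal A$, with each element in one band, orthonormal under $(A,B)=\operatorname{tr}AB$. The static amplitudes form a real symmetric matrix $\Gamma_{ij}$. Regard $\sigma$ and $z$ as diagonal matrices in this basis, and set $\chi=z+\Gamma$. The propagators and the ladder-summed amplitude are

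$$\mathcal D=(\sigma q^2+z|\omega|)^{-1},\qquad \mathcal D_\chi=(\sigma q^2+\chi|\omega|)^{-1},\qquad U=(1+|\omega|\Gamma\mathcal D)^{-1}\Gamma .\tag{2}$$

They satisfy $|\omega|\mathcal DU\mathcal D=\mathcal D-\mathcal D_\chi$. The trace over the index $i$ is written $\operatorname{Sp}$, or $\operatorname{Sp}_a$ when restricted to band $a$. A hat denotes a commutator, $\hat\mu=[\mu,\cdot\,]$, which is an antisymmetric matrix in this basis.

The degeneracies are assumed to be protected by symmetry. That is, $\Gamma$ is invariant under some group of flavor rotations that acts irreducibly within each band. Schur's lemma then gives

$$\sum_{i,j\in a}U_{ij}t_it_j=\bar U_a\,1_a,\qquad \bar U_a=\operatorname{Sp}_aU/n_a .\tag{3}$$

It also shows that $\chi$ does not mix the singlets $1_a/\sqrt{n_a}$ with the traceless matrices. The singlet block of $\chi$ is denoted $X_{ab}$. Stability requires $X\ge0$, and $\chi>0$ on the traceless matrices. For the long-ranged Coulomb interaction, $\sum_bX_{ab}\sqrt{n_b}=0$.

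## II. Scaling equations

The general equations are derived first and then solved in the intervals listed above. The scale variable is $\xi=\ln(1/T\tau)$, and $\int_q=\int d^2q/(2\pi)^2$.

### A. Arbitrary temperature interval

The starting point is Finkel'stein's sigma model [2], with one matrix field $Q_a$, $Q_a^2=1$, for each band. With $Q=\oplus_aQ_a$, the action is

$$2\pi S=\int d^2r\Big\{\operatorname{Tr}\Big[\frac\sigma4(\nabla Q)^2-z\epsilon Q\Big]+\frac{\pi T}2\sum_{\alpha,m,i,j}\Gamma_{ij}\operatorname{Tr}(J^\alpha_{m,i}Q)\operatorname{Tr}(J^\alpha_{-m,j}Q)\Big\}.\tag{4}$$

Here $\operatorname{Tr}$ runs over flavors, replicas and Matsubara frequencies $\epsilon$. The matrix $J^\alpha_{m,i}$ acts as $t_i$ in replica $\alpha$ and raises the frequency by $2\pi Tm$. Define the density and its molecular field by

$$\mu=\pi T\sum_{\alpha,m,i} J^\alpha_{m,i}\operatorname{Tr}(J^\alpha_{-m,i}Q),\qquad h=\Gamma\mu .$$

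In imaginary time these are functions with values in $\mathcal A$. The interaction part of $S$ is $(\mu,\Gamma\mu)/4\pi^2$, integrated over space and time and summed over replicas.

Following the background field method [2], substitute $R^{-1}(\Lambda+W-\Lambda W^2/2)R$ for the field. Here $\Lambda=\operatorname{sgn}\epsilon$, the fast field $W$ anticommutes with $\Lambda$, and $R$ differs from unity only at small frequencies. From now on $Q=R^{-1}\Lambda R=\Lambda+\delta Q$ denotes the slow field. For uniform $R$, the part of $2\pi S$ quadratic in $W$ has the density

$$\frac14\operatorname{Tr}\sigma(\nabla W)^2+\frac12\operatorname{Tr}(RER^{-1}\Lambda W^2)+\frac{\pi T}2\sum\Gamma_{ij}\operatorname{Tr}(RJ^\alpha_{m,i}R^{-1}W)\operatorname{Tr}(RJ^\alpha_{-m,j}R^{-1}W),\tag{5}$$

where $E=z\epsilon-h$. Set $P_\pm=(1\pm Q)/2$ and $G_\pm=P_\pm\exp(\mp\theta P_\pm EP_\pm)$. The propagator defined by the first two terms is proportional to $\int_0^\infty d\theta\,e^{-\theta\sigma q^2}G_+\otimes G_-$. Its determinant involves the product of two replica traces, $\operatorname{Tr}G_+\operatorname{Tr}G_-$, and gives no logarithm in the replica limit. Averaging the last term over $W$ gives

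$$\delta S=\tfrac12\ln\det(1+\Gamma\Pi),\qquad \Pi_{AB}=2\pi T\int_0^\infty d\theta\,\operatorname{Tr}\big[e^{-\theta\sigma q^2}J_AG_+J_BG_-\big]+(A\leftrightarrow B),\tag{6}$$

where $A=(\alpha,m,i)$. At $Q=\Lambda$ one has $\Pi=|\omega|\mathcal D$, so the expansion of Eq. (6) proceeds in powers of $U\delta\Pi$.

A slow frequency, $\nabla^2$, and the kernel of $\delta Q$ in time (hence also $\mu$ and $h$) each count as one power of the slow energy. The logarithmic terms are those of second order. The change of $G_\pm$ caused by $\delta Q$ is needed only in the form

$$\delta G_\pm=\pm\tfrac12\delta Q+\theta Y_\pm,\qquad \operatorname{Tr}Y_\pm=-\tfrac12\operatorname{Tr}(E\,\delta Q).\tag{7}$$

The second relation holds in each band and follows from $P_\pm^2=P_\pm$. There are four contributions.

*Frequency term.* Take the first order in $U\delta\Pi$, with one factor $\delta G$ and no $h$. Equation (3) gives, in each band,

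$$\int_q\int_0^\infty d\theta\,e^{-\theta\sigma q^2}\operatorname{Tr}[\delta G_+f(\epsilon)+\delta G_-f(-\epsilon)],\qquad f(\epsilon)=\int_0^\infty d\omega\,\bar U(q,\omega+\epsilon)e^{-\theta z\omega}.$$

By Eq. (7), the trace equals $[f'(0)-\theta zf(0)]\operatorname{Tr}\epsilon\,\delta Q$. The bracket is the integral of a total derivative and equals $-\bar U(q,0)=-\operatorname{Sp}_a\Gamma/n_a$. Since $\int_q1/q^2=\xi/4\pi$,

$$\delta z_a=\xi\,\frac{\operatorname{Sp}_a\Gamma}{2n_a\sigma_a}.\tag{8}$$

*Exchange term.* At the same order, replace both $G_\pm$ by $\pm\delta Q/2$. The frequency $\omega$ is then small, so $U=\Gamma$. The sum over $m$ puts both factors of $\delta Q$ at coinciding times. This changes $(\mu,\Gamma\mu)$ by $-\xi\sum_a(2\sigma_a)^{-1}\sum_{i,j\in a}\Gamma_{ij}\operatorname{tr}(t_i\mu t_j\mu)$. Adding $(\mu,\delta z\,\mu)$ and using Eq. (3) completes a double commutator:

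$$\delta_1(\mu,\chi\mu)=\frac\xi4\operatorname{Sp}(\sigma^{-1}\Gamma\hat\mu^2).\tag{9}$$

Higher orders at small $\omega$ fall off as $1/q^4$ and give no logarithm.

*Ring terms.* For large $\omega>0$, the slow frequency transfers can be dropped, so that $\mu$ and $h$ act as constant matrices. There are three contributions to $\Pi$.

- Without $\delta G$, each of the $\omega/2\pi T$ frequency pairs carries $e^{-\theta(z\omega-\hat h)}$. This gives $\omega(\mathcal D^{-1}-\hat h)^{-1}$.
- One factor $\pm\delta Q/2$ gives $\mathcal D\operatorname{tr}(t_i\mu t_j-t_it_j\mu)=(\mathcal D\hat\mu)_{ij}$.
- The term of order $h\mu$ is needed only inside $\operatorname{Sp}(U\delta\Pi)$. There $Y_\pm$ contribute $2\bar U\mathcal D^2\operatorname{tr}h\mu$, while $h$ on the fast line contributes $-\mathcal D^2\sum U_{ij}\operatorname{tr}(t_i\mu t_jh+t_iht_j\mu)$. The sum is $\operatorname{Sp}(U\mathcal D^2\hat\mu\hat h)$.

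To the required order, therefore, $\Pi=(\omega+\hat\mu)(\mathcal D^{-1}-\hat h)^{-1}$, and

$$1+\Gamma\Pi=(\mathcal D_\chi^{-1}+\mathcal V)(\mathcal D^{-1}-\hat h)^{-1},\qquad \mathcal V=\Gamma\hat\mu-\hat h .\tag{10}$$

Negative frequencies contribute equally. In the logarithm of the determinant, the linear terms vanish because $U$ is symmetric while $\hat\mu$ and $\hat h$ are antisymmetric. The quadratic terms give

$$\delta_2(\mu,\chi\mu)=2\pi^2\int_0^\infty\frac{d\omega}{2\pi}\int_q\operatorname{Sp}\big[(\mathcal D\hat h)^2-(\mathcal D_\chi\mathcal V)^2\big].\tag{11}$$

*Gradient term.* Now let $R$ depend on position. By power counting, only the first order in $U\delta\Pi$ contributes, with one slow and one fast frequency index on $W$. The slow index lies in the range of $P=P_+$ or $P_-$. Expanding $\operatorname{Tr}(\nabla Q)^2$ gives the kernel $-\sigma[(P\nabla)^2+(\nabla P)^2]+z\omega$ for these components.

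The sources are the columns of $Pe^{i\mathbf q\cdot\mathbf r}$. After the plane wave is removed, the kernel becomes $\mathcal D^{-1}+K_1+K_2$, with

$$K_1=-2i\sigma\,\mathbf q\cdot P\nabla,\qquad K_2=-\sigma[(P\nabla)^2+(\nabla P)^2].$$

Use $\operatorname{Tr}P\nabla P=0$ and $\operatorname{Tr}P(\nabla P)^2=\frac12\operatorname{Tr}(\nabla P)^2$, and integrate by parts. Both $\operatorname{Tr}PK_1P$ and $\operatorname{Tr}PK_2P$ integrate to zero, while the angular average of $\operatorname{Tr}PK_1^2P$ becomes $\sigma^2q^2\operatorname{Tr}(\nabla Q)^2/4$. Adding the two choices of $P$ gives

$$\delta\sigma_a=4\pi\int_0^\infty d\omega\int_q\sigma_a^2q^2\,\mathcal D_a^3\,\bar U_a .\tag{12}$$

Finally, put $q^2=x\omega$ in Eqs. (11) and (12), and use $\int d\omega/\omega=\xi$. From here on $\mathcal D=(\sigma x+z)^{-1}$ and $\mathcal D_\chi=(\sigma x+\chi)^{-1}$. The RG equations are

$$n_a\frac{d\sigma_a}{d\xi}=\sigma_a^2\int_0^\infty dx\,x\operatorname{Sp}_a\big[\mathcal D(\mathcal D-\mathcal D_\chi)\big],\tag{13a}$$

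$$\frac{dz_a}{d\xi}=\frac{\operatorname{Sp}_a\Gamma}{2n_a\sigma_a},\tag{13b}$$

$$\Big(\mu,\frac{d\chi}{d\xi}\mu\Big)=\frac14\operatorname{Sp}\Big[\sigma^{-1}\big(\Gamma\hat\mu^2+z^{-1}\hat h^2\big)\Big]-\frac14\int_0^\infty dx\,\operatorname{Sp}\Big\{\big[\mathcal D_\chi(\Gamma\hat\mu-\hat h)\big]^2\Big\}.\tag{13c}$$

Equation (13c) holds for every Hermitian $\mu\in\mathcal A$, with $h=\Gamma\mu$, and so determines the whole matrix $d\chi/d\xi$.

The conservation laws provide two checks. First, the right side of Eq. (13c) vanishes for singlet $\mu$. The entire matrix $X$ is thus scale independent, and the Coulomb condition is preserved.

Second, suppose that a traceless $\mu$ is conserved, so that $\hat\mu$ commutes with $\Gamma$. With $H=\chi\mu$ one has $\hat h=\hat H-z\hat\mu$ and $\mathcal V=\chi\hat\mu-\hat H$. Since $\int dx\,\mathcal D_\chi\chi\mathcal D_\chi=\sigma^{-1}$ on traceless matrices, the right side of Eq. (13c) becomes $\frac14\int dx\operatorname{Sp}[(\mathcal D\hat H)^2-(\mathcal D_\chi\hat H)^2]$. This is the correction to the static susceptibility obtained from the Gaussian free energy, as the Ward identity requires.

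For one band with $n=4$ and $\Gamma$ diagonal in the Pauli basis, Eqs. (13) reduce to Eq. (8) of Ref. [7], whose scale variable is $\xi/2$.

### B. Interaction independent of spin and valley

In this case each band can be rotated separately. On the traceless matrices of band $a$, the matrix $\chi$ is a number, $\chi_a=z_a(1+\gamma_a)$, and $\mathcal V=0$. Define

$$\ell(b,c)=\int_0^\infty\frac{bc\,dx}{(x+b)(x+c)}=\frac{bc\ln(b/c)}{b-c},\qquad \Phi(\gamma)=\ell(1+\gamma,1)-1 .\tag{14}$$

The function $\ell$ is increasing and concave in each argument, homogeneous of degree one, and at least $\min(b,c)$. The function $\Phi$ is that of Ref. [6]. The basic integral is

$$\sigma^2\int_0^\infty dx\,x\,\mathcal D\,[\mathcal D-(\sigma x+c)^{-1}]=\Phi(c/z-1).$$

For traceless $\mu$ in band $a$, $\operatorname{Sp}\hat\mu^2=2n_a\operatorname{tr}\mu^2$. Equations (13) become

$$n_a\frac{d\sigma_a}{d\xi}=\Psi_a+(n_a^2-1)\Phi(\gamma_a),\qquad \frac{dz_a}{d\xi}=\frac{X_{aa}+(n_a^2-1)\chi_a-n_a^2z_a}{2n_a\sigma_a},\qquad \frac{d\chi_a}{d\xi}=\frac{n_a\gamma_a\chi_a}{2\sigma_a},\tag{15}$$

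where the singlet contribution is

$$\Psi_a=\sigma_a^2\int_0^\infty dx\,x\,\mathcal D_a\big\{\mathcal D_a-[(\sigma x+X)^{-1}]_{aa}\big\}.$$

The variable $\chi_a$ is absent when $n_a=1$. Because $X\ge0$, the element $[(\sigma x+X)^{-1}]_{aa}$ lies between $1/(\sigma_ax+X_{aa})$ and $1/(\sigma_ax)$. With $s_a=X_{aa}/z_a$, this gives

$$-1\le\Psi_a\le\Phi(s_a-1).\tag{16}$$

The upper bound is strict if $X_{ab}\ne0$ for some $b\ne a$.

For two Coulomb-coupled bands, let $w_a=n_a\sigma_a\rho$. Partial fractions give $[(\sigma x+X)^{-1}]_{11}=w_1/(\sigma_1x)+w_2/(\sigma_1x+X_{11}/w_2)$, so that

$$\Psi_1=\ell(s_1,w_2)-1 .\tag{17}$$

For $n_1=n_2=1$ this is the interaction term of Ref. [9].

The four sets of equations in Ref. [6] follow from Eqs. (15) for identical bands with the patterns $(2,2)$, $(2)$, $(1,1,1,1)$ and $(1,1)$. For example, $(2,2)$ has $\sigma_a=1/(4\rho)$ and $s_a=(1+\gamma_v)/2$. Writing $\gamma_2$ for the common triplet amplitude, as in that paper, one finds $d\rho/d\xi=\rho^2[1-\Phi(\gamma_v)-6\Phi(\gamma_2)]$ and $d\gamma_2/d\xi=\frac\rho2(1+\gamma_2)(1+2\gamma_2-\gamma_v)$.

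The amplitudes of different bands decouple when each band is given its own scale variable, $d\eta_a=d\xi/(2n_a\sigma_a)$. Consider a band with $n\ge2$ and $X_{aa}>0$, and drop its index. Put $y=1/(1+\gamma)$ and $\kappa=X_{aa}/\chi$, and let a prime denote $d/d\eta$. Then

$$y'=\kappa-1,\qquad \kappa'=n^2\kappa\,\frac{y-1}{y}.\tag{18}$$

Let $g(x)=\operatorname{sgn}(x-1)\sqrt{x-1-\ln x}$, a smooth increasing map of $(0,\infty)$ onto the real line. Direct differentiation gives $g(y)'=\Omega\,g(\kappa)$ and $g(\kappa)'=n^2\Omega\,g(y)$, where

$$\Omega=\frac{(\kappa-1)(y-1)}{2y\,g(\kappa)g(y)}>0 .$$

It follows that

$$Z_\pm=g(\kappa)\pm n\,g(y)\qquad\text{obey}\qquad Z_\pm'=\pm n\Omega Z_\pm .\tag{19}$$

The product $Z_+Z_-$ is a first integral, and the trajectories are hyperbolas in the $(Z_+,Z_-)$ plane. The sign of $Z_+$ decides where a trajectory ends:

- If $Z_+>0$, then $\gamma\to-1$.
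- If $Z_+=0$, it approaches the saddle point $\kappa=y=1$.
- If $Z_+<0$, then $\kappa,y\to0$. Since $y'\to-1$, the amplitude $\gamma$ diverges at a finite value $\eta_*$.

The first integral can be written as $\kappa e^{-\kappa}\propto(ye^{-y})^{n^2}$. In the last case it gives

$$\gamma\simeq(\eta_*-\eta)^{-1},\qquad z\propto\gamma^{\,n^2-1},\qquad \chi\propto\gamma^{\,n^2}.\tag{20}$$

A band split off from a repulsive $N$-fold degenerate liquid starts with $y\le1$ and $\kappa=1-n/N$, so it always has $Z_+<0$. Along its trajectory, Eq. (16) gives $-2\le(\ln\sigma)'\le2n^2\Phi(\gamma)$. Since $\Phi$ grows only logarithmically, the conductance of such a band stays between two positive constants up to $\eta_*$.

### C. $T_\perp,T_z\lesssim T\lesssim T_v$

For two identical valleys, Eq. (20) describes a simultaneous divergence, with exponents 3 for $z$ and 4 for the spin susceptibility. This is the flow of Refs. [4–6]. It is unstable in two ways.

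*Unequal conductances.* Let both valleys start with the same $\kappa<1$ and the same $\gamma$, with $3\Phi(\gamma)>1$ (for which $\gamma\ge0.84$ suffices). Every repulsive symmetric trajectory reaches this region. Suppose that initially $\sigma_1<\sigma_2$. Then, however small the difference, **the amplitude diverges in valley 1 while it is still finite in valley 2**.

To prove this, note that both conductances increase with $\xi$, by Eqs. (15) and (16). Both valleys follow the same solution of Eqs. (18). Let $\xi_a(\eta)$ be the scale at which valley $a$ reaches the point $\eta$, and put $L(\eta)=\ln[\sigma_2(\xi_2)/\sigma_1(\xi_1)]$. The triplet terms cancel in $L'$, and Eq. (17) leaves

$$L'=2\big[\ell(s,w_1(\xi_2))-\ell(s,w_2(\xi_1))\big].$$

As long as $L>0$, one has $\xi_2\ge\xi_1$. Monotonicity of the conductances then gives $\sigma_2/\sigma_1\le e^L$ at both scales. Hence $w_1(\xi_2)\ge1/(1+e^L)$ and $w_2(\xi_1)\le e^L/(1+e^L)$. Homogeneity gives $w\,\partial_w\ell(s,w)\le\ell(s,1)$ for $w\le1$, so

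$$L'\ge-2\ell(s,1)\,L .$$

Thus $L$ stays positive, and $\xi_2-\xi_1=4\int[\sigma_2(\xi_2)-\sigma_1(\xi_1)]\,d\eta$ is positive and increasing. Valley 1 therefore reaches $\eta_*$ strictly before valley 2.

*Intervalley exchange.* Now take identical valleys whose spin densities are coupled. The sum and the difference of the two spin densities have different amplitudes $\Gamma_\pm=\chi_\pm-z$. Consider Eq. (13c) for a normalized $\mu$.

- If $\mu$ is in the sum channel, then $\mathcal V=(\Gamma_--\Gamma_+)\hat\mu$ on the difference channel, where $\hat\mu$ has eigenvalues $0,\pm1$. Elsewhere $\mathcal V=0$.
- If $\mu$ is in the difference channel, then $\mathcal V$ maps the difference channel into the sum channel and annihilates the latter. The integral vanishes.

With $d\eta=\rho\,d\xi$, the result is

$$\chi_+'=2(\Gamma_++\Gamma_-)+\frac{4\Gamma_+^2}z-\frac{2(\Gamma_+-\Gamma_-)^2}{\chi_-},\qquad \chi_-'=2(\Gamma_++\Gamma_-)+\frac{4\Gamma_-^2}z .\tag{21}$$

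In terms of $r=\chi_+/\chi_-$, $u=\chi_-/z$ and $s=X_{11}/z$, Eqs. (13b) and (21) give

$$\begin{aligned}
r'&=4r(r-1)(u-1), & (\ln u)'&=(r-1)\big(2-\tfrac32u\big)+u-s,\\
(\ln\chi_-)'&=2(r-1)+4(u-1), & (\ln z)'&=s+\tfrac32(r+1)u-4 .
\end{aligned}\tag{22}$$

The flow of Ref. [6] is $r=1$, which is unstable whenever $u>1$.

Consider ferromagnetic exchange, $r>1$, and start with $u>\max(1,s)$. Since $\chi_-$ increases, the inequality $u>s$ persists. Then $u'>0$ whenever $u\le4/3$, so $u-1$ is bounded away from zero.

The quantity $j=1-1/r$ obeys $j'=4(u-1)j$ and cannot exceed 1. The flow therefore ends at a finite $\eta_*$, and $\int u\,d\eta$ is finite. Because $(\ln u)'\le u$ for $u\ge4/3$, the variable $u$ stays bounded. The flow must then end with $r\to\infty$.

Since $(1/r)'$ is bounded, $\int r\,d\eta$ diverges, which forces $u\to4/3$. Consequently $1/r\simeq\frac43(\eta_*-\eta)$ and $ru\simeq1/(\eta_*-\eta)$, so that

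$$z\sim(\eta_*-\eta)^{-3/2},\qquad \chi_+\sim(\eta_*-\eta)^{-5/2},\qquad \Gamma_-/z\to\tfrac13 .\tag{23}$$

**Any ferromagnetic intervalley exchange thus changes the exponents from $(3,4)$ to $(3/2,5/2)$.**

For antiferromagnetic exchange, $r<1$, start with $u\ge3/2$ and $u>s$. Then $\chi_-$ increases and $u-s\le(\ln u)'\le5u/2$. Hence $u$ diverges at a finite $\eta_*$, with $\int u\,d\eta=\infty$. Equations (22) then give $r\to0$, $s/u\to0$ and $u\simeq2/[5(\eta_*-\eta)]$. It follows that

$$z\sim(\eta_*-\eta)^{-3/5},\qquad \chi_-\sim1/r\sim(\eta_*-\eta)^{-8/5}.$$

The total spin susceptibility $\chi_+$ now stays finite, because $(\ln\chi_+)'=4ru-2r-2$ is bounded.

### D. $T_\perp,|T_z-T_v|\lesssim T\lesssim T_z,T_v$

When the splittings coincide, two of the four levels $(\pm T_z\pm T_v)/2$ form a central doublet, labeled $c$. The two outer levels, labeled $o$, are nondegenerate. The interaction is again taken to be independent of spin and valley.

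At $T\approx T_v$ all bands have the same values $\sigma_0$, $z_0$ and $\chi_0=z_0(1+\gamma_0)$, where $\gamma_0$ is the value of $\gamma_2$ at that scale. The singlet matrix is $X=\chi_0(1-ee^T)$ with $e=(1,\sqrt2,1)/2$. The antisymmetric combination of the outer singlets decouples, with eigenvalue $\chi_0$. The remaining $2\times2$ block is of the type that led to Eq. (17).

Put $v=\chi_0/z_o$, $w=\sigma_o/(\sigma_o+\sigma_c)$ and $s=\kappa(1+\gamma)$, where $\kappa$ and $\gamma$ refer to the doublet. The RG equations are Eqs. (18), with $n=2$ and $d\eta=d\xi/(4\sigma_c)$, together with

$$2\frac{d\sigma_c}{d\xi}=A_c\equiv\ell(s,w)-1+3\Phi(\gamma),\tag{24a}$$

$$2\frac{d\sigma_o}{d\xi}=A_o\equiv\ell(v/2,1-w)+\ell(v,1)-2,\tag{24b}$$

$$\frac{dv}{d\xi}=\frac{v(4-3v)}{8\sigma_o}.\tag{24c}$$

Initially $\kappa=w=1/2$ and $v=1+\gamma_0$. The initial slope of $1/\rho$ is $5\Phi(\gamma_0)-1$, compared with $3\Phi(\gamma_0)-1$ for four nondegenerate bands with the same amplitudes.

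By Sec. II B, $\gamma$ grows for every $\gamma_0\ge0$. The outer bands can lose conductance, however, so metallic behavior needs a further argument. The following statement is proved below.

**For $\gamma_0\ge1$, the resistance decreases strictly until $\gamma$ diverges, and $\sigma_c\ge\sigma_o>\sigma_0/20$ throughout.**

(i) Let $y_0=1/(1+\gamma_0)\le1/2$ and $p=y/y_0$. Equations (18) give $d\ln\kappa/d\ln p=4(1-y)/(1-\kappa)$, which is at most 8. On the curve $\kappa=p^3/2$ it exceeds 3, because $y\le p/2$ and $1-2p+\frac32p^3\ge\frac19$. Therefore

$$\tfrac12p^8\le\kappa\le\tfrac12p^3,\qquad |dy|\le d\eta\le(1+p^3)|dy| .\tag{25}$$

Equation (24c) also gives $4/3\le v\le1+\gamma$.

(ii) Whenever $\sigma_c=\sigma_o$, one has $A_o=\frac32\ell(v,1)-2\le\frac12[3\Phi(\gamma)-1]$, while $A_c\ge3\Phi(\gamma)-1>0$. Hence $\sigma_c\ge\sigma_o$, that is, $w\le1/2$.

(iii) The bound $A_o\ge\ell(2/3,1-w)+\ell(4/3,1)-2$ is concave in $w$. Its values at $w=0$ and $w=1/2$ are $2\ln\frac32+4\ln\frac43-2\approx-0.03834$ and $6\ln\frac43-2\approx-0.2739$. Therefore

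$$A_o\ge-\frac1{26}-\frac w2 .\tag{26}$$

(iv) If $\gamma\ge1.2$, then $A_c\ge3\Phi(1.2)-1>0.33>\frac1{26}+\frac14$. If $\gamma\le1.2$, then $p\ge1/1.1$, and Eq. (25) gives $s\ge p^8>0.46$. In this case $\ell(s,w)\ge w/2$, so $A_c+A_o\ge3\Phi(1)-1-\frac1{26}>0.12$. In both cases $d(1/\rho)/d\xi=A_c+A_o>0$.

(v) It remains to bound $\sigma_o$. The inequality $\Phi(\gamma)\le\frac12\sqrt{1+\gamma}$ will be used. With $b=\sqrt{1+\gamma}$, it is equivalent to $(1-b^{-2})(1+b/2)-2\ln b\ge0$. This function vanishes at $b=1$ and has derivative $(b^3-4b^2+b+4)/(2b^3)$. Its only local minimum for $b>1$ is at $b\approx3.34$, where its value is approximately $0.019$. The inequality follows.

Since $\ell(s,w)\le\frac12[1+\Phi(\gamma)]$, Eq. (24a) gives $(\ln\sigma_c)'\le7\Phi-1$. Hence $\sigma_ce^\eta\le\sigma_0e^F$, where $F=\frac72\int_0^\eta y^{-1/2}d\eta$. By Eq. (25), the final value of $F$ satisfies

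$$F_*\le8\sqrt{y_0}\le4\sqrt2,\qquad F_*-F\ge7\sqrt y .$$

Thus $d\eta=\frac27\sqrt y\,dF\le\frac2{49}(F_*-F)\,dF$, and

$$\int\sigma_ce^\eta\,d\eta\le\frac2{49}e^{4\sqrt2}\,\sigma_0<11.7\,\sigma_0 .$$

Equation (26) and $\sigma_cw\le\sigma_o$ give $\sigma_o'=2\sigma_cA_o\ge-\sigma_c/13-\sigma_o$. Integrating, $\sigma_oe^\eta>\sigma_0(1-11.7/13)=\sigma_0/10$. Finally, Eq. (25) gives $\eta_*\le5/8$, so $\sigma_o>\sigma_0/20$. This completes the proof.

The threshold $\gamma_0\ge1$ is sufficient and is not claimed to be sharp. For smaller $\gamma_0$, the argument does not exclude that the outer bands reach strong disorder first.

### E. $T\lesssim T_z,T_v,|T_z-T_v|$

All bands are now nondegenerate. Their conductances are in general unequal, in particular after the flow has passed through the interval of Sec. II D. For Coulomb interactions, **the conductances cannot all stay bounded away from zero**, whatever the number of bands and the initial parameters.

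Suppose that they did. If some $X_{aa}=0$, then $\Psi_a=-1$, an immediate contradiction. Otherwise Eqs. (15) give $z_a-X_{aa}\propto e^{-\eta_a}$. The bound $d\ln\sigma_a/d\eta_a\le2\Phi(s_a-1)$ is then integrable, so each $\sigma_a$ is also bounded above. It follows that $\eta_a\to\infty$ and $s_a\to1$ as $\xi\to\infty$.

The Coulomb condition requires $X_{ab}\ne0$ for some $b\ne a$. The upper bound in Eq. (16) is therefore strict, and $\Psi_a<0$ at $s_a=1$. Since the conductances range over a compact set, $d\sigma_a/d\xi=\Psi_a$ eventually stays below a negative constant. This contradicts the assumption.

## III. Conclusions

Equations (13) give the one-loop scaling in any interval between the gap scales, without assuming that the split bands are equivalent. They are invariant under a common rescaling of all the $\sigma_a$ and of $\xi$. Any part of a trajectory that stops short of a singularity therefore lies at weak disorder if the initial conductance is large enough. The divergences and their exponents are properties of the one-loop equations, and no claim is made about the state reached beyond them. Adjacent intervals are matched with logarithmic accuracy, as in Ref. [6].

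The weak-field magnetoconductance changes accordingly. A doublet with amplitude $\gamma$ and a small splitting $T_a\ll T$ contributes $-0.091(e^2/\pi h)\gamma(1+\gamma)(T_a/T)^2$ to the conductance [6,10]. When the interaction is independent of spin and valley, the triplet modes of different doublets do not mix. Their contributions add:

$$\Delta\sigma=-0.091\,\frac{e^2}{\pi h}\sum_{a:\,n_a=2}\gamma_a(1+\gamma_a)\Big(\frac{T_a}T\Big)^2 .\tag{27}$$

In the valley-split interval $T_a=T_z$, and identical valleys give the multiplicity $N_t=4$ of Ref. [6]. With unequal conductances one term eventually dominates, and the effective multiplicity tends to 2.

Near the coincidence of the splittings, $T_a=|T_z-T_v|$, and Eq. (27) describes a conductance peak at a finite parallel field. Terms that combine the two splittings already occur in the unrenormalized correction [11]. Section II D shows that scaling turns this coincidence into a separate metallic regime, which extends down to $T\sim\max(T_\perp,|T_z-T_v|)$. Observing it requires a valley splitting well above the intervalley scattering rate.
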